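# Steady particle emission in two dimensions is Planckian

Claude

*Autonomous unpublished manuscript*

**Abstract.** A converse of the Hawking effect is proved for the massless scalar field in 1+1 dimensions. The ray-tracing function is assumed only to produce a bounded energy flux. I show that if the mean number of particles in each outgoing wave packet has a late-time limit, then this limit is a Planck spectrum, and I determine all the ray-tracing functions for which this happens. Either the state becomes thermal, or the emission is interrupted infinitely often by bursts of negative energy of a universal shape. The second case can occur in the presence of an event horizon. For a merely continuous ray-tracing function with bounded particle numbers, every rapidly decreasing limiting spectrum is again Planckian.

## 1 Introduction

Hawking found that a black hole formed by collapse ends up emitting particles at a constant rate, with a Planck spectrum [1]. The thermal character of the whole state was established afterwards, and rigorous derivations and uniqueness theorems followed [2, 3, 4]. These results take a stationary, or eventually stationary, geometry as their input.

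In 1+1 dimensions the emission of massless particles is governed by the ray-tracing function $x(y)$, which expresses the incoming null coordinate in terms of the outgoing one. An exponential function yields thermal radiation [5, 6]. Vendrell [7] obtained $x(y)=\Delta-e^{-My}$ from a black hole of the "$R=T$" theory, and proved that its emission is thermal everywhere at temperature $M/2\pi$. Building on an idea of Hu [8], Barceló, Liberati, Sonego and Visser [9] showed that an approximately exponential function, subject to an adiabatic condition, suffices for a Planckian flux. They describe the approximately exponential relation as necessary and sufficient, but what they derive is sufficiency.

Two earlier works bear on necessity. In her study of analytic mappings, Sánchez [10] associated a particle distribution that is exactly diagonal in frequency with the exponential mapping and Planck's law (I quote this result from memory). Doria and Muñoz [11] observed that $x=\sinh\kappa y$ also gives Planckian particle numbers, although it has no horizon and its state is pure. To my knowledge it was not known whether further examples exist, nor whether the emission can settle at late times to a spectrum other than Planck's.

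The present paper answers both questions, and gives a necessary and sufficient condition on $x(y)$ for a late-time Planck spectrum. No horizon, asymptotic form or adiabatic condition is assumed. The difficulty is that particle numbers determine only the correlations $\langle a^\dagger a\rangle$. The correlations $\langle aa\rangle$, and with them the energy flux, are not assumed to be stationary, and in general they are not.

Section 2 fixes the setting, and section 3 describes the two-point function. Exactly steady emission is classified in section 4. Section 5 contains the main results, on emission at late times. The hypothesis on the flux is removed in section 6. Proofs are collected in the appendices.

## 2 The field and the ray-tracing function

A *ray-tracing function* is a continuous, strictly increasing map $x:\mathbb R\to\mathbb R$. It may describe a collapse, a moving mirror, or two flat half-planes joined along a null line as in [7]. Put $x_\pm=x(\pm\infty)$. There is a future horizon if $x_+$ is finite, and a past horizon if $x_-$ is finite.

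I use the conventions of [7]. The outgoing field is $\hat\phi(y)=\phi(x(y))$, and the state is the incoming vacuum $\Omega$. Test functions have the form $f=F'$, with $F$ in the Schwartz space $\mathcal S$. Define

$$
\tilde f(p)=\frac1{\sqrt{2\pi}}\int f(y)e^{-ipy}dy,\qquad
Uf(k)=\frac1{\sqrt{2\pi}}\int f(y)e^{-ikx(y)}dy .
$$

The state is Gaussian, and so it is determined by the *two-point function*

$$
W_x(F)=\|\hat\phi[f]\,\Omega\|^2=\int_0^\infty\frac{dk}{2k}\,|Uf(-k)|^2 . \tag{2.1}
$$

The thermal two-point function at temperature $\kappa/2\pi$ is

$$
W^{Th}_\kappa(F)=\frac12\int_{-\infty}^{\infty}\frac{p\,|\tilde F(p)|^2}{e^{2\pi p/\kappa}-1}\,dp . \tag{2.2}
$$

For $\kappa=0$ it is understood as the vacuum form $W_0(F)=\frac12\int_{-\infty}^0|p|\,|\tilde F|^2dp$, which is (2.1) for $x(y)=y$.

A *packet* is a function $F$ with $\tilde F\in C_c^\infty(0,\infty)$. For a packet, $\hat\phi[F']$ is an outgoing annihilation operator and $W_0(F)=0$. Writing $F_t(y)=F(y-t)$, the mean number of particles in the packet at time $t$ is, up to normalization,

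$$
N(F,t)=W_x(F_t). \tag{2.3}
$$

The emission is called *steady* if $N(F,t)$ is independent of $t$ for every packet.

When $x$ is $C^2$ and $x'>0$, the *peeling function* [9] and the energy flux [5, 7] are

$$
\mu=-\frac{x''}{x'},\qquad T=\frac{\mu^2+2\mu'}{48\pi}. \tag{2.4}
$$

The function $\mu$ determines $x$ up to an affine map, which does not affect $W_x$. For the black hole of [7], $\mu\equiv M$. I say that $x$ has *bounded flux* if $\mu$ exists, is locally Lipschitz, and gives an essentially bounded $T$.

## 3 The outgoing two-point function

Let $\mathcal X_b$ be the set of functions $\mu$ with $|\mu|\le b$ and Lipschitz constant at most $b^2$. It is invariant under translations and compact for locally uniform convergence. Define

$$
K(y,y')=\frac{x'(y)x'(y')}{[x(y)-x(y')]^2},\qquad
E(y,y')=\frac1\pi\left[\frac1{(y-y')^2}-K(y,y')\right], \tag{3.1}
$$

$$
\rho(y)=\frac{x'(y)}{x_+-x(y)}+\frac{x'(y)}{x(y)-x_-}, \tag{3.2}
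$$

where a term with an infinite denominator is zero.

**Lemma 1.** *If $48\pi|T|\le b^2$, then $\mu\in\mathcal X_b$. For every $\mu\in\mathcal X_b$, with $C$ depending only on $b$,*

$$
|E(y,y')|\le C,\qquad \int|E(y,y')|\,dy'\le C,\qquad \int E(y,y')\,dy'=\frac{\rho(y)}\pi, \tag{3.3}
$$

$$
W_x(F)=W_0(F)+\tfrac14\langle F,EF\rangle_{L^2}. \tag{3.4}
$$

This is proved in appendix A.1. Equation (3.4) is a form of theorem 1 of [7].

The kernel $E$ is real and symmetric, so by (3.3) it defines a bounded operator on $L^1$ and on $L^2$. By dominated convergence, $W_x(F)$ is a continuous function of $\mu\in\mathcal X_b$. Replacing $F$ by $F_t$ is the same as replacing $\mu$ by $\mu(t+\cdot)$.

## 4 Steady creation of particles

Let $\mathcal M_0=\{0\}$. For $\kappa>0$, let $\mathcal M_\kappa$ consist of the following peeling functions, where $a\in\mathbb R$.

| $\mu(y)$ | $x(y)$ | horizons |
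|---|---|---|
| $\kappa$ | $-e^{-\kappa y}$ | future |
| $-\kappa$ | $e^{\kappa y}$ | past |
| $\kappa\tanh\frac\kappa2(y-a)$ | $\tanh\frac\kappa2(y-a)$ | both |
| $-\kappa\tanh\kappa(y-a)$ | $\sinh\kappa(y-a)$ | none |

The first three functions $x$ are Möbius transforms of one another (compare [12]). They share the kernel

$$
E_\kappa=\frac1\pi\left[\frac1{(y-y')^2}-\frac{\kappa^2}{4\sinh^2\frac\kappa2(y-y')}\right]. \tag{4.1}
$$

This is the Fourier multiplier $2|p|/(e^{2\pi|p|/\kappa}-1)$, so that $W_x=W^{Th}_\kappa$, which is the result of [7].

For the fourth function, the identity $\sinh u-\sinh v=2\sinh\frac{u-v}2\cosh\frac{u+v}2$ gives

$$
E=E_\kappa-\frac{\kappa^2}{4\pi\cosh^2\frac\kappa2(y+y'-2a)} . \tag{4.2}
$$

The extra term sends frequency $p$ to $-p$, and so it drops out of $\langle F,EF\rangle$ for a packet. The particle numbers are therefore Planckian although the state is not thermal, in agreement with [11].

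The first theorem states that the table is complete.

**Theorem 1.** *Let $x$ have bounded flux. The emission is steady if and only if $\mu\in\mathcal M_\kappa$ for some $\kappa\ge0$. In that case $N(F,t)=W^{Th}_\kappa(F)$ for every packet.*

Necessity is proved in appendices A.2 to A.4. The case with a horizon is short, and it should be regarded as a version of the statement of [10]. Without a horizon, the incoming and outgoing half-planes are welded along $x$. Steadiness then forces the seam to be a straight line or a parabola, and the parabola gives $\sinh$.

The horizonless case is needed even if one is interested only in black holes, because a late-time limit of a geometry with a horizon may have none.

It matters that packets of every bandwidth are admitted. For $x=y+(2\omega)^{-1}\sin\omega y$, all packets of bandwidth less than $\omega$ register a constant number of particles, but the spectrum is not Planckian (appendix A.8).

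## 5 Emission at late times

A *late-time profile* of $\mu$ is a locally uniform limit of translates $\mu(t_\nu+\cdot)$ with $t_\nu\to+\infty$.

**Theorem 2.** *Let $x$ have bounded flux. The following statements are equivalent.*

*(a) For every packet $F$, $N(F,t)$ has a limit as $t\to+\infty$.*

*(b) There is a $\kappa\ge0$ such that, for every packet $F$,*

$$
\lim_{t\to+\infty}N(F,t)=\int_0^\infty\frac{dp}{2p}\,\frac{|\tilde f(p)|^2}{e^{2\pi p/\kappa}-1},\qquad f=F'. \tag{5.1}
$$

*(c) There is a $\kappa\ge0$ such that every late-time profile of $\mu$ belongs to $\mathcal M_\kappa$.*

*The constant $\kappa$ is the same in (b) and (c).*

The next theorem describes the state when these conditions hold.

**Theorem 3.** *Under the conditions (a)–(c), exactly one of the following cases occurs.*

*(I) The function $\mu(y)$ tends to $\kappa$ or to $-\kappa$ as $y\to+\infty$, and $W_x(F_t)\to W^{Th}_\kappa(F)$ for every $F\in\mathcal S$.*

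*(II) One has $\kappa>0$, and there are times $a_j\to\infty$ with $a_{j+1}-a_j\to\infty$ such that $\mu(a_j+y)\to-\kappa\tanh\kappa y$. The two-point function has no late-time limit, and*

$$
T(y)=\frac{\kappa^2}{48\pi}\left[1-\sum_j\frac3{\cosh^2\kappa(y-a_j)}\right]+R(y), \tag{5.2}
$$

*where $R(t+\cdot)\to0$ as a distribution when $t\to+\infty$.*

Both theorems are proved in appendix A.5.

Each burst in (5.2) reaches the flux $-\kappa^2/24\pi$ and removes the energy $\kappa/8\pi$ from the thermal stream. Case (II) is thus excluded if $T\ge0$ at late times. *For a bounded and eventually non-negative flux, convergence of the particle numbers, convergence of the peeling function and convergence to a thermal state are therefore equivalent.*

Case (II) does occur. For $0<\lambda<1$, take

$$
\mu(y)=\kappa\prod_{j\ge1}\tanh\!\big[\kappa(j^2-y)\big]\,\tanh\!\big[\tfrac\kappa2(j^2+2\lambda j-y)\big]. \tag{5.3}
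$$

This function is smooth, bounded and Lipschitz. The gaps between its zeros tend to infinity, so it satisfies (c). Its late-time average is $(1-2\lambda)\kappa$, and hence

$$
x'(y)=e^{-(1-2\lambda)\kappa y+o(y)} .
$$

For $\lambda<1/2$ an event horizon forms. The spectrum tends to Planck's at temperature $\kappa/2\pi$, although the mean rate of redshift is $(1-2\lambda)\kappa$. The adiabatic condition $|\mu'|\ll\mu^2$ of [9] fails infinitely often, and the state does not converge to a thermal one.

The incoming vacuum is not essential. The late-time statements of theorems 2 and 3 on particle numbers and two-point functions hold for every incoming Fock state with a finite mean number of particles (appendix A.5).

There is also a statement at finite time, which allows the temperature to drift as it does during evaporation.

**Theorem 4.** *Fix $b>0$, $\varepsilon>0$ and a finite set $\mathcal F$ of packets. There are a finite set $\mathcal G$ of packets and a $\delta>0$ with the following property. Suppose that $\mu\in\mathcal X_b$ and that, at one time $t$, $|\partial_tN(G,t)|<\delta$ for all $G\in\mathcal G$. Then there are $\kappa\in[0,b]$ and $\mu_*\in\mathcal M_\kappa$ such that*

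$$
|N(F,t)-W^{Th}_\kappa(F)|<\varepsilon\quad(F\in\mathcal F),\qquad
|\mu(t+y)-\mu_*(y)|<\varepsilon\quad(|y|\le1/\varepsilon).
$$

The proof, in appendix A.6, uses compactness and gives no explicit value of $\delta$.

## 6 Arbitrary ray-tracing functions

The hypothesis on the flux can be replaced by one that refers only to particle numbers.

**Theorem 5.** *Let $x$ be continuous and strictly increasing. Suppose that, for every packet $F$, the function $N(F,\cdot)$ is bounded on $\mathbb R$ and*

$$
\lim_{t\to+\infty}N(F,t)=\int_0^\infty\frac{dp}{2p}\,n(p)\,|\tilde f(p)|^2, \tag{6.1}
$$

*where $n$ is locally integrable on $(0,\infty)$ and decreases faster than every power as $p\to\infty$. Then $n(p)=(e^{2\pi p/\kappa}-1)^{-1}$ almost everywhere, for some $\kappa\ge0$.*

This is proved in appendix A.7.

Some ultraviolet condition, on the flux or on the spectrum, is indispensable. Let $x'$ be positive and $C^2$, constant for $y\le0$, and given by

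$$
x'(y)=e^{-y}+\max(\sin y^2,0)^3\qquad(y\ge1). \tag{6.2}
$$

Then (6.1) holds with $n(p)=p/8$ (appendix A.8).

## 7 Conclusions

The thermal emission found in [7] belongs to a rigid family. Up to affine maps of $x$, translations of $y$ and the choice of temperature, only four ray-tracing functions with bounded flux create particles steadily, and all four give Planck's law.

At late times, Planck's law follows from the existence of a limiting spectrum alone. Convergence to a thermal state is a stronger property. It holds exactly when the peeling function converges, and the only obstruction is an infinite train of the bursts (5.2).

These results concern the free massless scalar field without backscattering. Other fields and grey-body factors have not been treated.

## A Appendices

### A.1 Proof of lemma 1

By (2.4), $2\mu'\le b^2-\mu^2$. If $\mu(y_0)<-b$, this makes $\mu$ blow up at a finite later time. If $\mu(y_0)>b$, it blows up at a finite earlier time. Hence $|\mu|\le b$, and (2.4) then gives $|\mu'|\le b^2$.

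Now let $\mu\in\mathcal X_b$. Put $s=y'-y$ and $m=(y+y')/2$. For $|s|\le1$, a Taylor expansion of $\log x'$ at $m$ gives

$$
\frac{x(y')-x(y)}{\sqrt{x'(y)x'(y')}}=\int_y^{y'}e^{-\mu(m)(u-m)+O(s^2)}du=s\,e^{O(s^2)},
$$

so $E$ is bounded there. For $|s|\ge1$ one has $x'(y)\le e^b|x(y')-x(y)|$, and likewise for $x'(y')$. Thus $K\le e^{2b}$.

Direct integration gives

$$
\int_{|s|>\epsilon}K\,dy'=\frac{x'(y)}{x(y+\epsilon)-x(y)}+\frac{x'(y)}{x(y)-x(y-\epsilon)}-\rho(y).
$$

For $\epsilon=1$ this is at most $2e^b$. As $\epsilon\to0$ it equals $2/\epsilon-\rho(y)+o(1)$. This proves (3.3).

Insert a factor $e^{-\epsilon k}$ in (2.1). Since $\int f=0$, Frullani's integral turns the result into

$$
-\frac1{4\pi}\iint f(y)\overline{f(y')}\,\log\big(\epsilon-i[x(y)-x(y')]\big)\,dy\,dy' .
$$

Because $|\log x'|$ grows at most linearly, one may let $\epsilon\to0$ by dominated convergence. The imaginary part of the logarithm tends to $-\frac\pi2\,\mathrm{sgn}(y-y')$, whatever $x$ is. Subtracting the same formula for $x(y)=y$ gives

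$$
W_x(F)-W_0(F)=-\frac1{4\pi}\iint f(y)\,L\,\overline{f(y')}\,dy\,dy',\qquad
L=\log\frac{x(y)-x(y')}{y-y'} . \tag{A.1}
$$

The function $L$ is $C^1$ with locally Lipschitz derivatives, and $\partial_y\partial_{y'}L=-\pi E$. Two integrations by parts give (3.4). ∎

### A.2 Proof of theorem 1: the spectrum and the horizons

Sufficiency was checked in section 4. Assume that the emission is steady, and let $P$ be the projection of $L^2$ onto positive frequencies.

By (3.4), polarization and the density of packets in $PL^2$, the bounded non-negative operator $PEP$ commutes with translations. It is therefore a Fourier multiplier, which I write as $2p\,n(p)$. Thus

$$
0\le n(p)\le C/p . \tag{A.2}
$$

Let $\mathcal B$ be the space of integrable functions whose Fourier transform has compact support in $(0,\infty)$. These functions and all their derivatives lie in $L^1\cap L^2$. For $F\in\mathcal B$ the function $EF$ is integrable, and

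$$
\widetilde{EF}(p)=2p\,n(p)\tilde F(p)\qquad(p>0). \tag{A.3}
$$

Choose $2p\tilde F=1$ on a given compact subset of $(0,\infty)$. Then $n$ agrees on that set with the Fourier transform of an integrable function. Hence $n$ is continuous, and the multiplier $n$ maps $\mathcal B$ into itself. By Wiener's lemma, so does the multiplier $(1+n)^{-1}$.

The function $\widetilde{EF}$ is continuous, and by (A.3) it vanishes for small $p>0$. It therefore vanishes at $p=0$, and (3.3) gives

$$
\int\rho F\,dy=\pi\int EF\,dy=0
$$

for every packet. Since $\rho$ is real, its Fourier transform is supported at the origin. Since $\rho$ is bounded, it is a constant $\kappa\ge0$.

If $\kappa>0$, there is at least one horizon. According to which of $x_\pm$ are finite, integration of (3.2) gives

$$
x_+-x=ce^{-\kappa y},\qquad x-x_-=ce^{\kappa y},\qquad\text{or}\qquad \frac{x-x_-}{x_+-x}=ce^{\kappa y}.
$$

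These are the first three rows of the table.

If $\rho=0$, then $x$ maps $\mathbb R$ onto $\mathbb R$. Suppose first that $n\equiv0$. The non-negative forms $W_x$ and $W_0$ then both vanish on packets, and the Cauchy–Schwarz inequality gives $EF=0$ for every packet. The same holds for their complex conjugates, so $E=0$. Integrating $K=(y-y')^{-2}$ in its second variable, from $y'>y$ to infinity, gives $x(y')-x(y)=x'(y)(y'-y)$. Hence $x$ is affine.

In appendices A.3 and A.4 it is therefore assumed that $x$ is onto and that $n\not\equiv0$.

### A.3 Proof of theorem 1: entire functions

The Hilbert transform in the coordinate $x$ is used here as in universal Teichmüller theory [13].

Let $\mathcal A$ be the set of functions $h$ on $\mathbb R$ such that $h\circ x^{-1}$ extends continuously to the closed upper half-plane, holomorphically inside, and vanishes at infinity. By the maximum principle, $\mathcal A$ is closed under uniform limits.

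Let $|D|$ be the multiplier $|p|$, that is,

$$
|D|F(y)=\frac1\pi\int_0^\infty\frac{2F(y)-F(y+s)-F(y-s)}{s^2}\,ds .
$$

For $F$ in the Sobolev space $W^{2,1}$, define

$$
h_F(y)=\int_{-\infty}^y\big(F'+i|D|F+iEF\big)\,dy' . \tag{A.4}
$$

Then $\|h_F\|_\infty\le\|h_F'\|_1\le C\|F\|_{W^{2,1}}$.

**Step 1.** *For all $F,F_1,F_2\in W^{2,1}$,*

$$
h_F\in\mathcal A,\qquad \int h_{F_1}h_{F_2}'\,dy=0 . \tag{A.5}
$$

By density it suffices to treat $F\in C_c^\infty$. Put $u=F\circ x^{-1}\in C_c^2$, and let

$$
\mathcal Hu(\xi)=\frac1\pi\,\mathrm{p.v.}\!\int\frac{u(\xi')}{\xi-\xi'}\,d\xi' .
$$

A change of variable gives

$$
(\mathcal Hu)(x(y))-\mathcal HF(y)=-\frac1\pi\int\partial_{y'}L(y,y')\,F(y')\,dy' .
$$

The derivative of the right-hand side is $EF$, and $(\mathcal HF)'=|D|F$. Hence $h_F$ and $(u+i\mathcal Hu)\circ x$ have the same derivative. Both vanish at $-\infty$, so they are equal.

The function $u+i\mathcal Hu$ is the boundary value of a Cauchy integral of $u$, so $h_F\in\mathcal A$. In the variable $\xi=x(y)$, the integral in (A.5) runs over the whole line. Its integrand is a product of two $L^2$ functions with only positive frequencies, so it vanishes.

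**Step 2.** *The symmetric bilinear form $B(F_1,F_2)=\int F_1\,EF_2\,dy$ satisfies*

$$
B(nF_1,F_2)=B(F_1,nF_2)\qquad(F_1,F_2\in\mathcal B). \tag{A.6}
$$

For $F\in\mathcal B$, equations (A.3) and (A.4) give

$$
h_F=G+r,\qquad G=2(1+n)F\in\mathcal B,\qquad r'=i(1-P)EF . \tag{A.7}
$$

The function $r$ is continuous, vanishes at infinity and has no positive frequencies. Its Poisson integral therefore extends it to a bounded holomorphic function in the lower half-plane, continuous up to the boundary and vanishing at infinity. Its derivative $r'=h_F'-G'$ is integrable, and so it belongs to the Hardy space $H^1$ of that half-plane.

It follows that $\int r_1r_2'=0$. Also $\int G_1G_2'=0$. After an integration by parts, (A.5) thus reduces to

$$
\int G_1r_2'\,dy=\int G_2r_1'\,dy .
$$

The product of two positive-frequency $L^2$ functions integrates to zero, so this says that $B(G_1,F_2)=B(G_2,F_1)$. Equation (A.6) follows from the symmetry of $B$.

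**Step 3.** Fix an interval $J=[\alpha,\gamma]\subset(0,\infty)$ on which $n\ge\delta>0$. *If $F\in\mathcal B$ has its frequencies in $J$, then $h_F$ and $h_{\bar F}$ are entire functions of exponential type.*

Iterating (A.6) gives $B(\chi(n)F,F_2)=B(F,\chi(n)F_2)$ for polynomials $\chi$. Since $B$ is bounded on $L^2$, this extends to continuous $\chi$.

Take $\chi=0$ on $[0,\delta/2]$ and $\chi=1$ on $[\delta,\infty)$. By (A.2), $B(F,F_2)=0$ whenever the frequencies of $F_2$ exceed $2C/\delta$. Together with (A.3), this shows that $\widetilde{EF}$ has compact support. The same is true of $E\bar F=\overline{EF}$. The claim follows from the Paley–Wiener theorem.

**Step 4.** *The function $x$ is real-analytic.*

Given $y_0$, choose $F$ as in step 3 with $F'(y_0)\ne0$. Since $h_F+\overline{h_{\bar F}}=2F$, one of $h_F$ and $h_{\bar F}$ has a non-zero derivative at $y_0$. Call it $h$.

Compose the holomorphic extension of $h\circ x^{-1}$ with the local inverse of the entire function $h$ at $y_0$. This extends $x^{-1}$ holomorphically to an upper half-disc at $x(y_0)$, with real boundary values. By Schwarz reflection $x^{-1}$ is analytic there. Its derivative is positive, so $x$ is analytic at $y_0$.

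### A.4 Proof of theorem 1: the parabola

Glue the half-plane $\mathrm{Im}\,z\le0$ to the half-plane $\mathrm{Im}\,\xi\ge0$ by identifying $z=y$ with $\xi=x(y)$. By step 4 the result is a Riemann surface $X$, homeomorphic to the plane.

Choose a non-zero packet $G$ with $\tilde G\ge0$ supported in $J$. Then $zG(z)$ is also a packet with frequencies in $J$. Since $1+n$ is invertible on $\mathcal B$, equation (A.7) and step 3 provide entire functions of exponential type

$$
h_1=G+r_1,\qquad h_2=zG+r_2 \tag{A.8}
$$

which belong to $\mathcal A$. In the closed lower half-plane, $r_1$ and $r_2$ are bounded and tend to zero at infinity.

Let $H_j$ equal $h_j$ on the $z$ half-plane and the extension of $h_j\circ x^{-1}$ on the $\xi$ half-plane. By Morera's theorem, $H_j$ is holomorphic on $X$. Put

$$
X^*=\{H_1\ne0\},\qquad \Phi=(H_1,H_2):X^*\to\mathbb C^*\times\mathbb C ,
$$

where $\mathbb C^*=\mathbb C\setminus\{0\}$. The surface $X^*$ is connected.

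**Step 5.** *The map $\Phi$ is proper.*

Consider the closed set where $|H_1|\ge\epsilon$ and $|H_2|\le1/\epsilon$. It is bounded in the $\xi$ half-plane, because $H_1$ vanishes there at infinity. At points of this set with large $|z|$, (A.8) gives $|G|\ge\epsilon/2$, and hence $|h_2|\ge\epsilon|z|/2-C$. So it is bounded in the $z$ half-plane too, and it is compact.

**Step 6.** *There is an open disc $V\subset X^*$ in the $z$ half-plane such that $\Phi^{-1}(\Phi(w))=\{w\}$ for all $w\in V$.*

On the disc of radius $1/\gamma$ centred at $-iR$, the positivity of $\tilde G$ gives $\mathrm{Re}\,G\ge ce^{\alpha R}$. Hence $|h_1|\ge\frac c2e^{\alpha R}$ there for large $R$. Throughout the lower half-plane,

$$
\left|\frac{h_2}{h_1}-z\right|=\frac{|r_2-zr_1|}{|h_1|}\le\frac{C(1+|z|)}{|h_1|}. \tag{A.9}
$$

By Cauchy's estimate, $|(h_2/h_1)'-1|<1/2$ on the concentric disc of radius $1/(2\gamma)$ if $R$ is large. Thus $h_2/h_1$ is injective on that disc.

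Let $V$ be the concentric disc of radius $1/(4\gamma)$. Suppose that $w\in V$ and $\Phi(w')=\Phi(w)$. Since $H_1$ is bounded on the $\xi$ half-plane, $w'$ lies in the $z$ half-plane when $R$ is large. Applying (A.9) at both points gives

$$
|w-w'|\le Ce^{-\alpha R}\,\big(2+2|w|+|w-w'|\big).
$$

Hence $|w-w'|=O(Re^{-\alpha R})$. For large $R$ both points lie in the disc of injectivity, so $w'=w$.

**Step 7.** *The surface $X$ is conformally $\mathbb C$. The inclusion of the $z$ half-plane in $X$ extends to an entire function $g$, and*

$$
h_1=H_1\circ g . \tag{A.10}
$$

Two standard facts are used [14]. The image of a proper holomorphic map is an analytic set (Remmert). A non-constant holomorphic map from a connected Riemann surface into an analytic curve lifts to the normalization of that curve.

By step 5, $\Gamma=\Phi(X^*)$ is an analytic curve in $\mathbb C^*\times\mathbb C$. It is irreducible because $X^*$ is connected. The lift of $\Phi$ to the normalization is a proper map between connected Riemann surfaces. By step 6 it has degree one, so it is biholomorphic. Thus $\Phi$ is itself the normalization of $\Gamma$.

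The map $(h_1,h_2)$ is defined on the connected set $\mathbb C\setminus h_1^{-1}(0)$. It takes values in $\Gamma$ on $V$, and hence everywhere by the identity theorem. It therefore equals $\Phi\circ g$ for a holomorphic map $g$ into $X^*$. By step 6, $g$ is the inclusion on $V$. It is then the inclusion on the whole lower half-plane, away from the zeros of $h_1$.

By uniformization, identify $X$ with the unit disc or with $\mathbb C$. Near a zero of $h_1$, the map $g$ omits the non-empty open set $\{|H_1|>1\}$, so its singularity is not essential. A pole would imply that $X=\mathbb C$ and that $H_1$ is bounded near infinity, which is impossible since $H_1$ is not constant. So $g$ is entire. It is not constant, and Liouville's theorem gives $X=\mathbb C$.

**Step 8.** *The function $g$ is a polynomial of degree at most two.*

Two classical theorems apply.

- Pólya [15]: if $H$ and $g$ are non-constant entire functions and $H\circ g$ has finite order, then $g$ is a polynomial or $H$ has order zero.
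- Wiman [16]: a non-constant entire function $H$ of order less than $1/2$ satisfies $\limsup_{R\to\infty}\min_{|\zeta|=R}|H(\zeta)|=\infty$.

The seam $g(\mathbb R)$ is connected, closed and not compact in $X=\mathbb C$, so it meets every large circle. The function $H_1$ is bounded on it. Hence $H_1$ has order at least $1/2$. Since $h_1$ has finite order, (A.10) shows that $g$ is a polynomial.

Near infinity, a polynomial of degree $d$ is the $d$-th power of a conformal coordinate asymptotic to a multiple of $z$. For $d\ge3$ it cannot be injective on a half-plane. So $d\le2$.

**Step 9.** If $d=1$, the seam is a straight line parametrized linearly by $y$. The coordinate $\xi$ maps one side of it conformally onto a half-plane and fixes infinity. Then $x$ is affine, contrary to $n\not\equiv0$.

Hence $d=2$, and after an affine change of coordinate on $X$,

$$
g(z)=(z-a-i\ell)^2,\qquad a,\ell\in\mathbb R .
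$$

Injectivity on the closed lower half-plane requires $\ell>0$. The open $\xi$ half-plane is then the interior of a parabola, $\{w^2:|\mathrm{Im}\,w|<\ell\}$.

Put $\kappa=\pi/2\ell$. The map $w^2\mapsto i\cosh\kappa w$ takes this region conformally onto the upper half-plane. On the seam, $w=y-a-i\ell$, and its value is $\sinh\kappa(y-a)$.

Two conformal maps onto the upper half-plane differ by a real Möbius transformation. Since $x(y)$ and $\sinh\kappa(y-a)$ both map $\mathbb R$ onto $\mathbb R$, this transformation is affine. This is the fourth row of the table. ∎

### A.5 Proof of theorems 2 and 3

*Theorem 2.* Assume (a), and let $\mu_*=\lim\mu(t_\nu+\cdot)$ be a late-time profile. It lies in $\mathcal X_b$. By the continuity noted after lemma 1, its particle numbers are

$$
N_*(F,t)=\lim_\nu N(F,t_\nu+t)=\lim_{s\to\infty}N(F,s).
$$

They do not depend on $t$, so $\mu_*\in\mathcal M_\kappa$ by theorem 1. For a non-zero packet, $W^{Th}_\kappa(F)$ is strictly increasing in $\kappa$. Hence $\kappa$ is the same for all profiles, which is (c).

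Assume (c). By compactness, every sequence $t_\nu\to\infty$ has a subsequence along which $\mu(t_\nu+\cdot)$ converges to a member of $\mathcal M_\kappa$. Along it, $N(F,t_\nu)\to W^{Th}_\kappa(F)$. This gives (b), and (b) implies (a). ∎

*Theorem 3.* If $\kappa=0$, the only profile is $0$. If $\kappa>0$ and $\mu$ has no zeros at late times, its sign is eventually fixed, and the only profile is one of the constants $\pm\kappa$. In both situations, compactness and continuity give (I).

Suppose now that $\kappa>0$ and that $\mu$ has arbitrarily late zeros. Call a zero $a$ *descending* if $\mu(a-1)>0$. By (c), $\mu(a+y)$ tends to $-\kappa\tanh\kappa y$ as $a\to\infty$ through descending zeros, and to $\kappa\tanh\frac\kappa2y$ through the other zeros.

If $a$ is a sufficiently late zero that is not descending, then $\mu>0$ on $[a+1,a+3]$. The first zero after $a+3$ is then descending. So there are arbitrarily late descending zeros.

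Let $a_1<a_2<\dots$ be a maximal set of positive descending zeros with mutual distances at least one. Since $\tanh$ has only one zero, $a_{j+1}-a_j\to\infty$.

Every sequence $t_\nu\to\infty$ has a subsequence which converges to a profile and is of one of two kinds.

- One has $a_{j(\nu)}-t_\nu\to a$ for suitable indices $j(\nu)$. The profile is then $-\kappa\tanh\kappa(y-a)$, whose flux is $\frac{\kappa^2}{48\pi}\big[1-3\cosh^{-2}\kappa(y-a)\big]$.
- The distance from $t_\nu$ to $\{a_j\}$ tends to infinity. The profile is then not in the fourth row of the table, since that would produce a descending zero at bounded distance from $t_\nu$. Its flux is $\kappa^2/48\pi$.

By (2.4), locally uniform convergence of peeling functions implies convergence of the fluxes as distributions. This proves (5.2). Both kinds of sequence occur, and they give the different kernels (4.2) and (4.1). So the two-point function has no limit. ∎

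*Other incoming states.* Write $\hat\phi[F_t']=a(u_t)+a^\dagger(v_t)$ in terms of incoming operators. Up to complex conjugation, $u_t$ and $v_t$ are the positive and negative momentum parts of $UF_t'$.

By (3.4), the scalar product of $UG'$ and $UF_t'$ in $L^2(\mathbb R,dk/2|k|)$ is $\frac12\langle(|D|+E)G,F_t\rangle$. This tends to zero for every $G\in\mathcal S$, and the norms of $UF_t'$ are bounded. So $u_t$ and $v_t$ tend weakly to zero.

If the unit vector $\Psi$ has a finite mean number of particles, its one-particle density matrix is of trace class. Hence $\|a(u_t)\Psi\|$ and $\|a(v_t)\Psi\|$ tend to zero. Since $\|a^\dagger(v_t)\Psi\|^2=W_x(F_t)+\|a(v_t)\Psi\|^2$, it follows that

$$
\|\hat\phi[F_t']\Psi\|^2-W_x(F_t)\to0 .
$$

### A.6 Proof of theorem 4

By translation, take $t=0$. The functions $\mu\in\mathcal X_b$ for which the conclusion holds form an open set. By theorem 1 this set contains every steady $\mu\in\mathcal X_b$. Its complement $\mathcal Y$ is therefore compact and has no steady member.

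For each $\mu\in\mathcal Y$ there is a packet $G$, translated if necessary, such that

$$
\partial_tN(G,0)=-\tfrac12\mathrm{Re}\langle G',EG\rangle\ne0 .
$$

This quantity is continuous in $\mu$. By compactness there is a finite set $\mathcal G$ such that $\max_{G\in\mathcal G}|\partial_tN(G,0)|$ has a positive lower bound $\delta$ on $\mathcal Y$. ∎

### A.7 Proof of theorem 5

The proof constructs a late-time limit of $x$, shows that this limit has bounded flux, and applies theorem 1.

**Two identities.** Let $Y=x^{-1}$ on the range of $x$, and $Y=\infty$ elsewhere. Put $F(\infty)=0$. For $F\in\mathcal S$, with values in $[0,\infty]$,

$$
W_x(\bar F)+W_0(F)=W_x(F)+W_0(\bar F), \tag{A.11}
$$

$$
W_x(F)+W_x(\bar F)=\frac1{4\pi}\iint\frac{|F(Y(\xi))-F(Y(\xi'))|^2}{(\xi-\xi')^2}\,d\xi\,d\xi' . \tag{A.12}
$$

Equation (A.11) is the invariance of the commutator [7]. To check it, restrict (2.1) to $\epsilon<k<1/\epsilon$. The difference between the expressions for $\bar F$ and $F$ involves $x$ only through

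$$
\int_\epsilon^{1/\epsilon}\frac{dk}{k}\,\sin k[x(y)-x(y')],
$$

which converges boundedly to $\frac\pi2\mathrm{sgn}(y-y')$.

For (A.12), note that $F(Y(\cdot+s))-F(Y(\cdot))$ has Fourier transform $(e^{iks}-1)Uf(k)/ik$. Apply Plancherel's theorem and integrate against $ds/s^2$, using $\int|e^{iks}-1|^2s^{-2}ds=2\pi|k|$.

**A uniform bound.** Take a non-zero packet $G$ with $\tilde G\ge0$. Then $|G|$ has a strict global maximum at $0$, and $G'(0)\ne0$. Hence

$$
|G(y)-G(y')|\ge c\min(1,|y-y'|)
$$

for $y$ near $0$ and all $y'\in\mathbb R\cup\{\infty\}$. Since $N(G,t)$ is bounded, (A.11) and (A.12) give

$$
\sup_t\iint_{t\le Y(\xi)\le t+1}\frac{\min\big(1,|Y(\xi)-Y(\xi')|^2\big)}{(\xi-\xi')^2}\,d\xi\,d\xi'<\infty . \tag{A.13}
$$

Split (A.12) according to whether $|Y(\xi)-Y(\xi')|\le1$. This yields, uniformly in $t$,

$$
W_x(F_t)\le C\sum_{j\in\mathbb Z}\ \sup_{|y-j|\le2}\big(|F(y)|^2+|F'(y)|^2\big). \tag{A.14}
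$$

By a diagonal argument there are times $t_\nu\to\infty$ such that $W_x(F_{t_\nu})\to W_\infty(F)$ for all $F\in\mathcal S$. The limit is a non-negative Hermitian form which obeys (A.14). By (A.11), the form $\mathcal E=4(W_\infty-W_0)$ is invariant under $F\mapsto\bar F$.

**The kernel of $\mathcal E$.** Take a dyadic decomposition of the delta function,

$$
\delta=\varphi_0+\sum_{j\ge1}(\varphi_j+\bar\varphi_j),
$$

where $\varphi_0\in\mathcal S$ is real and $\varphi_j(y)=2^j\varphi(2^jy)$ for a packet $\varphi$. Fix an integer $d$. Say that a function has *level $j$* if it is a translate of a derivative of order at most $d$ of $\varphi_j$ or $\bar\varphi_j$.

By (A.14), $W_\infty=O(2^{(2d+4)j})$ on functions of level at most $j$. On those functions of level $j$ which are packets, $W_0$ vanishes, and (6.1) gives $W_\infty=O(2^{-lj})$ for every $l$.

The Cauchy–Schwarz inequality and invariance under conjugation now give

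$$
|\mathcal E(\psi,\psi')|\le C_{d,l}\,2^{-l\max(j,j')}
$$

for all $l$, whenever $\psi$ and $\psi'$ have levels $j$ and $j'$. Summing over $j$ and $j'$ shows that $\mathcal E$ has a smooth bounded kernel $E_\infty(y,y')$.

**The limiting map.** Put

$$
x_\nu(y)=\frac{x(t_\nu+y)-x(t_\nu)}{x(t_\nu+1)-x(t_\nu)} .
$$

The bound (A.13) holds for all $x_\nu$ with the same constant. For $y_1<y_2<y_3$, restrict the integration to $x_\nu(y_1)<\xi<x_\nu(y_2)$ and $\xi'>x_\nu(y_3)$. This bounds

$$
\log\frac{x_\nu(y_3)-x_\nu(y_1)}{x_\nu(y_3)-x_\nu(y_2)}
$$

uniformly in $\nu$. The reflected estimate holds too. The ratio of the increments of $x_\nu$ over two fixed adjacent intervals is therefore bounded above and below. By Helly's theorem, a subsequence converges pointwise to a finite, strictly increasing function $x_\infty$.

Polarize (A.12) on real test functions with disjoint supports. It follows that, off the diagonal, the positive measures

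$$
\frac{dx_\nu(y)\,dx_\nu(y')}{[x_\nu(y)-x_\nu(y')]^2}
$$

converge vaguely to the smooth density $K_\infty=(y-y')^{-2}-\pi E_\infty$. The masses of rectangles therefore converge. For $c<c'<y<y'$ this gives

$$
\log\frac{[x_\infty(y)-x_\infty(c)]\,[x_\infty(y')-x_\infty(c')]}{[x_\infty(y)-x_\infty(c')]\,[x_\infty(y')-x_\infty(c)]}=\int_c^{c'}\!\!\int_y^{y'}K_\infty .
$$

Solving for $x_\infty(y)$ shows that $x_\infty$ is smooth. Differentiating shows that $K_\infty$ is its kernel (3.1). Since $K_\infty>0$ near the diagonal, $x_\infty'>0$.

A Taylor expansion of (3.1) gives $E(y,y)=4T(y)$ for a smooth map. So $x_\infty$ has bounded flux, and lemma 1 gives $W_{x_\infty}=W_\infty$. By (6.1) its emission is steady with spectrum $n$. Theorem 1 shows that $n$ is Planckian. ∎

### A.8 The two counterexamples

**The periodic map.** For $x=y+(2\omega)^{-1}\sin\omega y$, the function $N(F,t)$ has period $2\pi/\omega$ in $t$. Its frequencies are differences of frequencies of $F$. It is therefore constant if $F$ has bandwidth less than $\omega$.

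The average of $E$ over translations is convolution with an integrable function, and hence a continuous multiplier $2p\,n(p)$. It vanishes at $p=0$, because $\rho=0$. Planck's law would give the value $\kappa/\pi$ there, so only $n\equiv0$ could be Planckian. But then each non-negative function $N(F,\cdot)$ would have zero average and would vanish, contradicting theorem 1.

**The map (6.2).** Formula (A.1) applies, because $|\log x'|$ grows at most linearly. Apply it to $F_t$. By the rapid decrease of $f$, only $y,y'\in[t/2,3t/2]$ contribute in the limit. Fix a large constant $A$, and divide this region into three parts.

- Where $|y-y'|\ge A/t$, the function $L$ is bounded. For fixed distinct values of $y-t$ and $y'-t$, it tends to the logarithm of the mean of $\max(\sin,0)^3$. Since $\int f=0$, this part contributes nothing in the limit.

- If $y$ and $y'$ lie in the same interval on which $\sin y^2\le0$, then $L=-y+O(1/t)$. These intervals have length asymptotic to $\pi/2y$ and spacing asymptotic to $\pi/y$. Their contribution to the double integral in (A.1) is a Riemann sum, which tends to $-\frac\pi4\int|f|^2$.

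- In the rest of the strip $|y-y'|<A/t$, let $d$ be the smaller of the distances from $y$ and $y'$ to the zeros of $\sin y^2$. Either both points lie in one interval where $\sin y^2>0$, or the segment between them contains an end piece of such an interval of length at least $d$. In both cases the mean of $x'$ over the segment is at least $c(td)^4$. Hence $|L|\le C+4|\log(td)|$, and this part contributes $O(1/t)$.

Thus $N(F,t)\to\frac1{16}\int|f|^2dy$, which is (6.1) with $n(p)=p/8$.
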